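\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{mathtools,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Fluctuation theorems and slow-driving work statistics for a diffusing diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the work done on an overdamped Brownian particle with a fluctuating mobility in a general smooth trap. The Jarzynski equality always holds, whereas the Crooks theorem holds for all protocols if and only if the mobility is statistically reversible. Our main result is a classification of the work distribution for long process times $\tau$, when the mobility is a squared Ornstein-Uhlenbeck process with an arbitrary correlation time $s$. The work becomes Gaussian if and only if $s/\tau\to0$. For $s\propto\tau$ it has width $\tau^{-3/8}$, and its limit is a Gaussian mixture governed by the local time of the mobility at zero. For $s\gg\tau$ the limit is a Cauchy distribution. Throughout the range $1\ll s\ll\tau^2$, the mean dissipated work scales as $s^{1/4}/\tau$, the thermodynamic friction involves the power $-3/4$ of the relaxation operator, and one explicit formula gives the kurtosis. The results extend, with modified exponents, to every Feller mobility that can reach zero.
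\end{abstract}

\maketitle

\section{Introduction}
The second law states that the work $w$ spent in an isothermal process is, on average, at least the free-energy difference $\Delta F$. For a colloidal particle the work changes appreciably from one trajectory to the next \cite{sekimoto,seifert}, so its whole distribution matters. In units with $k_BT=1$, this distribution obeys the Jarzynski equality \cite{jarzynski} and the Crooks theorem \cite{crooks},
\begin{equation}\label{JE}
\av{e^{-w}}=e^{-\Delta F},
\end{equation}
\begin{equation}\label{CT}
P_F(w)=e^{w-\Delta F}P_R(-w),
\end{equation}
where the subscripts refer to the forward and the reversed protocol. Both are known for general diffusions with prescribed time-dependent coefficients \cite{chetrite}.

More can be said when the process time $\tau$ is long. Speck and Seifert showed that the work is then Gaussian \cite{speck}, apart from its far tails \cite{hoppenau}. The mean dissipated work decays as $1/\tau$, with a friction coefficient given by an equilibrium correlation function \cite{sivak}. Recently, Xu, Qiao, and Quan derived the scaling $\tau^{1-n}$ of the $n$th cumulant in gapped systems \cite{xu}. Other exponents appear when the driving crosses a critical point \cite{qiao}.

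In heterogeneous media the mobility itself fluctuates, which produces Brownian yet non-Gaussian diffusion \cite{wang}. This is commonly described by a diffusing diffusivity \cite{chubynsky,chechkin,grebenkov}. Relaxation in a static harmonic trap has been solved for such models \cite{uneyama,lanoiselee}, and a heat engine has been studied \cite{engine}. Saravanan and Iyyappan \cite{source} simulated a breathing harmonic trap with a squared Ornstein-Uhlenbeck mobility. For one protocol and two parameter sets, they found agreement with Eqs.~(\ref{JE}) and (\ref{CT}). They also observed a nonmonotonic work kurtosis that stays far from its Gaussian value at long process times. To our knowledge, no theory of this behavior is available. The slow-driving results above do not supply one, because the instantaneous relaxation rate vanishes at random times.

Here we first determine exactly when the two fluctuation theorems hold. We then find the limiting work distribution for every relative size of $\tau$ and the mobility correlation time, in traps that need not be harmonic or convex. We use two earlier ideas: the subordination picture of Ref.~\cite{chechkin}, and the moment method for occupation times of Darling and Kac \cite{darling}. Gaussian laws mixed by a local time also occur in a different averaging problem, with a null-recurrent fast motion \cite{pajor}.

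\section{Thermal bath with fluctuating mobility}
We write $u=t/\tau\in[0,1]$ and denote the potential at that moment by $V_u(x)$. The particle obeys
\begin{equation}\label{LE}
dx=-\mu(t)V_{t/\tau}'(x)\,dt+\sqrt{2\mu(t)}\,dB .
\end{equation}
Its initial position is drawn from $\pi_0$, where $\pi_u\propto e^{-V_u}$ is the equilibrium distribution. The initial position, the Brownian motion $B$, and the mobility $\mu\ge0$ are independent. We write $x_u$ for the position at time $u\tau$ and $\pi_u(\varphi)$ for an equilibrium average. The dissipated work is
\begin{equation}\label{W}
W=w-\Delta F=\int_0^1f_u(x_u)\,du,\qquad f_u=\partial_uV_u-\pi_u(\partial_uV_u).
\end{equation}
Note that $\pi_u(f_u)=0$ and $\partial_u\pi_u=-f_u\pi_u$. The variance and kurtosis of the work are $\sigma_w^2$ and $K_w=\av{(w-\av w)^4}/\sigma_w^4$.

For a given mobility path, Eq.~(\ref{LE}) is a unit-mobility Langevin equation run on the clock
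\begin{equation}
A(u,v)=\int_{u\tau}^{v\tau}\mu(t)\,dt .
\end{equation}
Its generator in clock time is $L_u=\partial_x^2-V_u'\partial_x$.

Except in Theorem~\ref{T1} and Lemma~\ref{L1}, which allow any mobility, $\mu$ is the stationary Feller process \cite{grebenkov}
\begin{equation}\label{feller}
d\mu=\frac2s(2\nu-\mu)\,dt+\sqrt{\frac{8\mu}{s}}\,d\tilde B,\qquad 0<\nu<1 .
\end{equation}
Its stationary density is proportional to $\mu^{\nu-1}e^{-\mu/2}$, and $\nu<1$ is the range in which it reaches zero. For $\nu=1/2$ we have $\mu=Y^2$, where $Y$ is the Ornstein-Uhlenbeck process with $\av{Y(t)Y(0)}=e^{-|t|/s}$. This is the model of Ref.~\cite{source}, with $\av\mu=1$.

The Laplace transform of the clock is known \cite{chechkin,grebenkov,lanoiselee}. With $\omega=\sqrt{1+4Es}/s$,
\begin{equation}\label{Phi}
\Phi(E,h)\equiv\av{e^{-E\int_0^h\mu\,dt}}
=e^{\nu h/s}\Big[\cosh\omega h+\frac{1+2Es}{\omega s}\sinh\omega h\Big]^{-\nu}.
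\end{equation}
For large $s$ it decays on the time scale $\sqrt s$, as noted in Ref.~\cite{lanoiselee}.

\section{Breathing parabola and general traps}
We call a trap admissible if $V_u(x)$ is smooth in $(u,x)$, it and all its derivatives are polynomially bounded in $x$, and $V_u''(x)\ge c>0$ for large $|x|$, uniformly in $u$. Harmonic, quartic, and double-well traps are included. In the slow-driving results the admissible trap is fixed, and $f$ is not identically zero.

Since $L_u$ is self-adjoint in $L^2(\pi_u)$, the equilibrium relaxation function has a positive spectral measure $S_u$:
\begin{equation}
\Psi_u(a)=\pi_u\big(f_u\,e^{aL_u}f_u\big)=\int e^{-Ea}\,S_u(dE).
\end{equation}
We show below that $S_u$ is supported in $[\gamma,\infty)$ for some $\gamma>0$. Our results involve the coefficients
\begin{align}
\Sigma&=\int_0^1du\int\frac{S_u(dE)}{E},\qquad
\zeta_s(u)=\int S_u(dE)\int_0^\infty\Phi(E,h)\,dh,\\
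g(u)&=c_\nu\,\pi_u\big(f_u\,(-L_u)^{-(1+\nu)/2}f_u\big),\qquad
c_\nu=\frac{\Gamma(\frac\nu2)\Gamma(\frac{1-\nu}2)}{4\sqrt\pi}.\label{g}
\end{align}
The first is the usual integrated friction of a particle with unit mobility \cite{sivak}.

For the breathing parabola $V_u=\lambda(u)x^2/2$, the function $f_u=\lambda'(x^2-1/\lambda)/2$ is an eigenfunction of $-L_u$. Thus $S_u$ is a point mass $\lambda'^2/(2\lambda^2)$ at $E=2\lambda$. For $\nu=1/2$ this gives
\begin{equation}\label{parabola}
\Sigma=\int_0^1\frac{\lambda'^2}{4\lambda^3}\,du,\qquad
g=\frac{\Gamma(1/4)^2}{2^{15/4}\sqrt\pi}\,\frac{\lambda'^2}{\lambda^{11/4}} .
\end{equation}

\section{Results and Discussion}
\subsection{Fluctuation theorems}
\begin{theorem}\label{T1}
Let $\mu$ be any nonnegative process with integrable paths on $[0,\tau]$, where paths that agree almost everywhere are identified.

(i) For every admissible trap, Eq.~(\ref{JE}) holds, even conditionally on $\mu$. Equation~(\ref{CT}) holds if the reverse experiment uses the mobility $\mu(\tau-t)$.

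(ii) If both experiments use the same mobility process, Eq.~(\ref{CT}) holds for every admissible trap if and only if $\mu(t)$ and $\mu(\tau-t)$ have the same law as processes.
\end{theorem}

Equation~(\ref{CT}) is understood as an identity of measures. Part (i) is Crooks's argument applied to one mobility path at a time, and we claim no novelty for it.

\begin{proof}
(i) Fix $\mu$, and replace the potential by $V_{i/n}$ on the $i$th of $n$ equal subintervals. The transition kernel on that subinterval satisfies detailed balance with respect to $\pi_{i/n}$, whatever the clock increment is. The reverse experiment uses the same kernels in the opposite order. The ratio of forward to reverse path weights therefore telescopes to $e^W$, so
\[
\av{\varphi(W)e^{-W}}_F=\av{\varphi(-W)}_R
\]
for continuous, compactly supported $\varphi$. As $n\to\infty$, the trajectories and the work converge in probability, and the identity persists. This is Eq.~(\ref{CT}) for fixed $\mu$, and its total mass gives Eq.~(\ref{JE}). Now average over $\mu$.

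(ii) Sufficiency follows from (i). Conversely, suppose Eq.~(\ref{CT}) always holds with unreversed mobility. Comparison with (i) shows that, for every trap, the work has the same law under $\mu(t)$ as under $\mu(\tau-t)$. Take the potential $\lambda x^2/2-\alpha(t)x$, with constant $\lambda$ and smooth $\alpha$ vanishing at $t=0,\tau$. Then
\[
w=\int\alpha\,dx=\int\mu\alpha(\alpha-\lambda x)\,dt+\int\alpha\sqrt{2\mu}\,dB .
\]
Since $\lambda x(0)$ has variance $\lambda$, Gronwall's inequality gives $\sup_t|\lambda x|\to0$ in probability as $\lambda\to0$. In this limit $w$ is conditionally Gaussian, with mean $Q=\int\alpha^2\mu\,dt$ and variance $2Q$. Its characteristic function is $\av{e^{-(y^2-iy)Q}}$. This determines the analytic function $\av{e^{-zQ}}$ on a curve in $\operatorname{Re}z>0$, and hence at $z=1$. So the measures $\mu(t)dt$ and $\mu(\tau-t)dt$ have equal Laplace functionals on all functions $\alpha^2$. By bounded approximation, the same holds on all nonnegative continuous functions, and the two laws coincide.
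\end{proof}

The process (\ref{feller}) is reversible, which proves the numerical finding of Ref.~\cite{source} for all traps and parameters. In contrast, a stationary mobility that cycles through three values in one direction obeys Eq.~(\ref{JE}) but violates Eq.~(\ref{CT}) for some protocol.

\subsection{Work statistics for slow driving}
From now on $\tau\to\infty$, and $s>0$ may depend on $\tau$ in any way. We write $X\simeq X'$ if the ratio tends to one, and $X\asymp X'$ if it stays between two positive constants. Let $N$ be a standard Gaussian variable, and set
\begin{equation}
\rho=\frac\tau s,\qquad m=\frac{(1+s)^{(1-\nu)/2}}{\tau},\qquad j(\Delta)=(1-e^{-2\rho\Delta})^{-\nu}-1,
\end{equation}
\begin{equation}\label{Mk}
M_k(\rho)=k!\int_{0<u_1<\dots<u_k<1}\ \prod_{i=1}^kg(u_i)\prod_{i=1}^{k-1}\big[1+j(u_{i+1}-u_i)\big]\,d^ku .
\end{equation}

\begin{theorem}[Work distribution]\label{T2}
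The following limits hold in distribution.

(i) If $s/\tau\to0$, then $(w-\av w)/\sigma_w\to N$, and all moments converge.

(ii) If $\tau/s\to\rho_0\in(0,\infty)$, then $W/\sqrt m\to\sqrt{2\Lambda}\,N$, and all moments converge. Here $\Lambda\ge0$ is independent of $N$, and its law is the unique one with moments $M_k(\rho_0)$.

(iii) If $s/\tau\to\infty$, then $W\sqrt{\tau/(2\Sigma)}$ converges to the law with density
\begin{equation}\label{student}
\frac{\Gamma(\nu+\frac12)}{\sqrt\pi\,\Gamma(\nu)}\,(1+y^2)^{-\nu-1/2}.
\end{equation}
In particular, the work can be centered and scaled to have a nondegenerate Gaussian limit if and only if $s/\tau\to0$.
\end{theorem}

\begin{theorem}[Mean, variance, and kurtosis]\label{T3}
(i) If $s/\tau^2\to0$, then
\begin{equation}\label{mean}
\av W\simeq\frac{\sigma_w^2}{2}\simeq\frac1\tau\int_0^1\zeta_s(u)\,du\asymp m .
\end{equation}
(ii) If in addition $s\to\infty$, then for any behavior of $s/\tau$,
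\begin{equation}\label{frac}
\av W\simeq\frac{s^{(1-\nu)/2}}{\tau}\int_0^1g(u)\,du,
\end{equation}
\begin{equation}\label{kurt}
K_w-3\simeq\frac{3\int_0^1\!\int_0^1g(u)g(v)\,j(|u-v|)\,du\,dv}{\big(\int_0^1g\,du\big)^2}.
\end{equation}
(iii) If $s/\tau^2$ stays bounded away from zero, then $\av W\asymp\sigma_w^2\asymp\tau^{-\nu}$ and $K_w\asymp\tau^\nu$.
\end{theorem}

Before proving these theorems, we describe their content for $\mu=Y^2$. Each time $Y$ passes through zero, the particle is effectively frozen for a time of order $\sqrt s$. When $s$ is large, these episodes dominate the mean dissipation. The resulting regimes are as follows.

\begin{center}
\begin{tabular}{lccc}
\hline\hline
Regime & \quad Limit law\quad & \quad$\av W$ and $\sigma_w^2$\quad & \quad$K_w-3$\quad\\
\hline
$1\ll s\ll\tau$ & Gaussian & $s^{1/4}/\tau$ & $s/\tau$\\
$s\propto\tau$ & local-time mixture & $\tau^{-3/4}$ & $1$\\
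$\tau\ll s\ll\tau^2$ & Cauchy & $s^{1/4}/\tau$ & $(s/\tau)^{1/2}$\\
$s\gtrsim\tau^2$ & Cauchy & $\tau^{-1/2}$ & $\tau^{1/2}$\\
\hline\hline
\end{tabular}
\end{center}

\emph{Kurtosis.} For large $s$, the kurtosis first grows as $\tau^{1/2}$, reaches a height of order $s^{1/4}$ at $\tau\asymp\sqrt s$, and then decreases. For $1\ll s\ll\tau$, the identity $\int_0^\infty j\,d\Delta=(\ln2)/\rho$ reduces Eq.~(\ref{kurt}) to
\begin{equation}
K_w-3\simeq6\ln2\;\frac s\tau\,\frac{\int g^2\,du}{(\int g\,du)^2}.
\end{equation}
This accounts qualitatively for the maximum and the delayed convergence reported in Ref.~\cite{source}. At any fixed $s$, the work does eventually become Gaussian.

\emph{The mixture.} The joint Gaussian density of $Y(u_1\tau),\dots,Y(u_k\tau)$ at the origin shows that Eq.~(\ref{Mk}) gives the moments of the weighted local time
\begin{equation}
\Lambda=\sqrt{2\pi}\int_0^1g(u)\,\delta\big(Y(u\tau)\big)\,du .
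\end{equation}
If $g>0$ almost everywhere, $\Lambda$ vanishes precisely when $Y$ has no zero during the process. By L\'evy's arcsine law, the limit in Theorem~\ref{T2}(ii) then has an atom of mass $(2/\pi)\arcsin e^{-\rho_0}$ at the origin. In this regime the fourth cumulant of the work is of order $\tau^{-3/2}$, compared with $\tau^{-3}$ in gapped systems \cite{xu}.

\emph{The Cauchy regime.} For the protocol $\lambda=10-9\sin2\pi u$ of Ref.~\cite{source}, Eq.~(\ref{parabola}) gives $\Sigma=81\pi^2/(2\cdot19^{3/2})$. When $s\gg\tau$, the variable $\sqrt\tau\,w$ is therefore asymptotically Cauchy with half-width $9\pi/19^{3/4}$. All moments of $w$ are finite at finite $\tau$, but they are dominated by rare, slow trajectories.

\emph{Friction.} Equation~(\ref{frac}) replaces the operator $(-L_u)^{-1}$ of thermodynamic geometry by $(-L_u)^{-3/4}$. This changes the optimal protocols. By Eq.~(\ref{parabola}) and the Cauchy-Schwarz inequality, the leading-order dissipation between two given stiffnesses is least when $\lambda^{-3/8}$ is linear in time. For constant mobility, it is $\lambda^{-1/2}$ that should be linear.

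\subsection{Cumulants for a given mobility path}
Let $\kappa_n$ be the $n$th cumulant of $W$ conditional on $\mu$. Define
\begin{equation}
R=\iint_{0<u<v<1}\Psi_u\big(A(u,v)\big)\,du\,dv,\qquad
Z_p=\iint_{0<u<v<1}(v-u)^pe^{-\gamma A(u,v)}\,du\,dv .
\end{equation}
The constants $C,c,\gamma>0$ may depend on the trap, on $\nu$, and on the order of the moments considered. They do not depend on $\tau$, $s$, or the mobility path. We decrease $\gamma$ finitely many times as needed.

\begin{lemma}\label{L1}
For every mobility path, $0\le R\le CZ_0$, and
\begin{equation}\label{cum}
|\kappa_1-R|+|\kappa_2-2R|\le CZ_{1/2},\qquad|\kappa_n|\le CZ_{n-2}\quad(n\ge3).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Mixing.} Admissibility gives $V_u'(x)-V_u'(y)\ge c(x-y)-K$ for $x>y$, with a constant $K\geq0$. By It\^o's formula, all moments of the position are then bounded uniformly in clock time, polynomially in the starting point.

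Run two copies with independent noises until they meet, and together afterwards. In clock time, their distance $r$ has drift at most $K-cr$ and noise $2\,dB$. For large $M$ and small $\gamma$, the increasing function $U(r)=1+r+M(1-e^{-(K+1)r})$ satisfies
\[
2U''+(K-cr)U'\le-2\gamma U .
\]
So the probability that the copies have not met by clock time $a$ is at most $U(|x-y|)e^{-2\gamma a}$. Let $P_{u,v}$ be the transition operator, and let $\|\varphi\|=\sup_x|\varphi(x)|/(1+|x|)^p$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{mix}
|P_{u,v}\varphi(x)-P_{u,v}\varphi(y)|\le C\|\varphi\|\,(1+|x|+|y|)^{p+1}e^{-\gamma A(u,v)} .
\end{equation}
The same argument applies to a static trap. Hence $\Psi_u(a)\le Ce^{-\gamma a}$, so $S_u$ is supported in $[\gamma,\infty)$ and $R\le CZ_0$.

\emph{Mean.} Differentiate $\pi_u(P_{u,v}\varphi)$ in $u$, using $\pi_uL_u=0$ and $\partial_u\pi_u=-f_u\pi_u$. This gives
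\begin{equation}\label{lag}
\av{\varphi(x_v)\,|\,\mu}=\pi_v(\varphi)+\int_0^v\pi_u(f_uP_{u,v}\varphi)\,du .
\end{equation}
Because $\pi_u(f_u)=0$, Eq.~(\ref{mix}) bounds the integrand by $C\|\varphi\|e^{-\gamma A(u,v)}$. Taking $\varphi=f_v$, we get $\kappa_1=\iint_{u<v}H(u,v)$, where $H(u,v)=\pi_u(f_uP_{u,v}f_v)$.

Now compare the driven dynamics on $[u,v]$ with the dynamics in the static trap $V_u$, both started from $\pi_u$. Their drifts differ by at most $(v-u)$ times a polynomial in $x$. By Girsanov's formula, the relative entropy of the two path laws is at most $C(v-u)^2A$, where $A=A(u,v)$. Relative entropy bounds the squared Hellinger distance. Therefore the two averages of an observable with bounded second moments differ by at most $C(v-u)\sqrt A$. Also, $f_v-f_u$ is at most $(v-u)$ times a polynomial. Thus
\[
|H-\Psi_u(A)|\le C(v-u)(1+\sqrt A).
\]
The left side is also at most $Ce^{-\gamma A}$. The geometric mean of the two bounds gives $|H-\Psi_u(A)|\le C(v-u)^{1/2}e^{-\gamma A}$, with a smaller $\gamma$. This proves the estimate for $\kappa_1$.

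The same comparison shows that $\Psi_u(a)$ is continuous in $u$. Since $g(u)$ is a constant times $\int_0^\infty a^{(\nu-1)/2}\Psi_u(a)\,da$, it is continuous too.

\emph{Variance.} For $u<v$, put $\varphi=P_{u,v}f_v-\pi_u(P_{u,v}f_v)$. By Eq.~(\ref{mix}), $\|\varphi\|\le Ce^{-\gamma A(u,v)}$ for a suitable $p$. The conditional covariance of $f_u(x_u)$ and $f_v(x_v)$ equals that of $f_u(x_u)$ and $\varphi(x_u)$. Applying Eq.~(\ref{lag}) at time $u$ to $f_u\varphi$ and to $f_u$, we find that it equals
\[
H(u,v)+O\Big(\int_0^ue^{-\gamma A(u',v)}\,du'\Big).
\]
Integration gives $\kappa_2=2\kappa_1+O(Z_1)$, and $Z_1\le Z_{1/2}$.

\emph{Higher cumulants.} Let $u_1<\dots<u_n$. One of the clock increments $A(u_i,u_{i+1})$ is at least $A(u_1,u_n)/(n-1)$. By the Markov property and Eq.~(\ref{mix}), every joint moment of the variables $f_{u_l}(x_{u_l})$ factorizes across this gap, up to an error $Ce^{-\gamma A(u_1,u_n)/(n-1)}$. A joint cumulant is a polynomial in these bounded moments, and it vanishes when they factorize exactly. It therefore obeys the same bound. Integrating over the $n-2$ intermediate times gives $CZ_{n-2}$.
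\end{proof}

\subsection{Averages over the mobility}
The moments of $R$ and $Z_p$ involve the mobility in several time windows. For a single window of duration $h$, the Feynman-Kac equation gives
\[
\av{e^{-E\int_0^hY^2dt}\,|\,Y(0)=y}=D^{-1/2}e^{-\chi y^2}.
\]
Here $\partial_h\chi=E-2\chi/s-4\chi^2/s$ and $\partial_h\ln D=4\chi/s$, with $\chi=0$ and $D=1$ at $h=0$. The solution is
\begin{equation}\label{chi}
\chi=\frac{Es\sinh\omega h}{\omega s\cosh\omega h+\sinh\omega h},\qquad
D=e^{-h/s}\Big(\cosh\omega h+\frac{\sinh\omega h}{\omega s}\Big).
\end{equation}
For general $\nu$, the Riccati equation is unchanged and the prefactors are raised to the power $2\nu$. Hence every stationary Laplace functional of $\mu$ is the $2\nu$th power of the corresponding one for $Y^2$ \cite{shiga}. In particular $\Phi=[D(1+2\chi)]^{-\nu}$, which is Eq.~(\ref{Phi}). We set $\theta=2\chi/(1+2\chi)$, which increases with $E$.

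\begin{lemma}\label{L2}
Let $I_1,\dots,I_k$ be disjoint time windows in increasing order, and let $t_i>0$ be the gap between $I_i$ and $I_{i+1}$. Let $\Phi_i$ and $\theta_i$ correspond to a rate $E_i$ and the duration of $I_i$. Then
\begin{equation}\label{sandwich}
\prod_{i<k}\big(1-\theta_i\theta_{i+1}e^{-2t_i/s}\big)^{-\nu}
\le\frac{\av{\prod_ie^{-E_i\int_{I_i}\mu\,dt}}}{\prod_i\Phi_i}
\le\prod_{i<k}\big(1-e^{-2t_i/s}\big)^{-\nu}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $\mu=Y^2$. Reweight $Y$ by the exponential factors of the first $i$ windows. It remains a centered Gaussian process. Let $v_i$ be its variance at the end of $I_i$. By reversibility, reweighting with $I_i$ alone would give the variance $1/(1+2\chi_i)=1-\theta_i$. The other weights add a nonnegative quadratic form to the Gaussian exponent, so $0\le v_i\le1-\theta_i$.

At the start of $I_{i+1}$ the variance is $v'=1-e^{-2t_i/s}(1-v_i)$. Including that window multiplies the average by
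\[
\big[D_{i+1}(1+2\chi_{i+1}v')\big]^{-1/2}
=\Phi_{i+1}\big[1-\theta_{i+1}(1-v_i)e^{-2t_i/s}\big]^{-1/2}.
\]
Both inequalities follow by induction.
\end{proof}

We also need a bound on $\Phi$ that is uniform in $s$. For $E\ge\gamma$ and all $s,z>0$,
\begin{equation}\label{dom}
\Phi\big(E,z\sqrt{1+s}\big)\le C(1+s)^{-\nu/2}z^{-\nu}e^{-cz}.
\end{equation}
To see this, take $E=\gamma$ by monotonicity, and write
\[
\Phi^{-1/\nu}=e^{(\omega-1/s)h}\Big[1+\frac12\Big(\frac{1+2\gamma s}{\omega s}-1\Big)(1-e^{-2\omega h})\Big].
\]
Here $\omega-1/s\ge c/\sqrt{1+s}$. The bracket is always at least one, and for large $s$ it is at least $c\sqrt s\min(1,z)$. This gives Eq.~(\ref{dom}).

As $s\to\infty$, Eq.~(\ref{Phi}) and dominated convergence give
\begin{equation}\label{Gs}
G_s(u,z)\equiv(1+s)^{\nu/2}\!\int\! S_u(dE)\,\Phi\big(E,z\sqrt{1+s}\big)\longrightarrow
G(u,z)=\int\frac{S_u(dE)}{[\sqrt E\sinh(2\sqrt Ez)]^{\nu}} .
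\end{equation}
The beta integral $\int_0^\infty(\sinh y)^{-\nu}dy=2c_\nu$ shows that $\int_0^\infty G\,dz=g(u)$. Hence
\begin{equation}\label{zeta}
s^{-(1-\nu)/2}\int_0^1\zeta_s\,du\to\int_0^1g\,du,\qquad
\int_0^1\zeta_s\,du\asymp(1+s)^{(1-\nu)/2}\quad\text{for all }s .
\end{equation}
The lower bound for bounded $s$ follows from Jensen's inequality, $\Phi\ge e^{-2\nu Eh}$.

It is convenient to introduce the scales
\begin{equation}
\eps=\frac{\sqrt{1+s}}\tau,\qquad q=\min(1,\rho^\nu),\qquad b=\frac mq,\qquad
J=\int_0^1j\,d\Delta\asymp\min(\rho^{-1},\rho^{-\nu}).
\end{equation}
Then $1+J\asymp1/q$. We have $b=m$ for $\rho\ge1$, and $b\asymp\eps^{1+\nu}$ for $\rho\le1$. Checking these two cases gives
\begin{align}
&b\le C\eps\to0,\qquad\eps^2/b\to0&&\text{if }s/\tau^2\to0,\label{sc1}\\
&\eps,\ \ \eps^2/m,\ \ \rho^{-\nu}\eps^{1-\nu}\ \text{ are all }o(J)&&\text{if also }s\to\infty.\label{sc2}
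\end{align}

\begin{lemma}\label{L3}
Let $s/\tau^2\to0$. For every integer $k\ge1$ and every $p\ge0$,
\begin{equation}\label{Zk}
\av{Z_p^k}\le Cq\,(b\eps^p)^k,\qquad
\av R=\frac1\tau\int_0^1\zeta_s\,du+O(m\eps),\qquad
\Var R\le C(m\eps^2+m^2J).
\end{equation}
If also $s\to\infty$, then
\begin{equation}\label{Rk}
\av{R^k}=m^kM_k(\rho)+o(qb^k),\qquad
\Var R\simeq m^2\int_0^1\!\!\int_0^1g(u)g(v)j(|u-v|)\,du\,dv\asymp m^2J .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Upper bounds.} The power $Z_p^k$ is an integral over $k$ windows in $[0,1]$. Suppose their union has $n$ connected components. The product of the exponentials is at most the product of $e^{-\gamma A}$ over these components, to which we apply the upper bound in Eq.~(\ref{sandwich}).

Consider a component of length $\ell$ formed from $l$ windows. Its $2l-2$ interior endpoints and its weights contribute at most $C\ell^{2l-2+pl}$. By Eq.~(\ref{dom}), integration over $\ell$ gives at most $Cm\eps^{2l-2+pl}$. Each of the $n-1$ gaps integrates to at most $1+J\le C/q$, and the position of the first component integrates to at most one. Configurations with $n$ components therefore contribute at most
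\begin{equation}\label{cluster}
Cq\,(b\eps^p)^k(\eps^2/b)^{k-n}.
\end{equation}
With Eq.~(\ref{sc1}), this proves the first bound. Since $\Psi_u(a)\le Ce^{-\gamma a}$, it also shows that overlapping windows contribute only $O(qb^{k-1}\eps^2)$ to $\av{R^k}$.

Parametrize a window as $[u,u+\eps z]$. Then
\[
\av R=m\int_0^1du\int_0^{(1-u)/\eps}G_s(u,z)\,dz .
\]
By Eq.~(\ref{dom}), extending the inner integral to infinity costs $O(m\eps)$. This proves the formula for $\av R$.

In $\Var R$, overlapping pairs contribute $O(m\eps^2)$ through $\av{R^2}$ and $O(m^2\eps)$ through $\av R^2$. The latter is also $O(m\eps^2)$, since $m\le\eps$. For disjoint pairs separated by $\Delta$ in the variable $u$, Lemma~\ref{L2} puts the covariance between $0$ and $\Phi_1\Phi_2\,j(\Delta)$. These pairs contribute $O(m^2J)$.

\emph{Asymptotics.} Let $s\to\infty$. By Eqs.~(\ref{sc1}) and (\ref{sc2}), overlaps are negligible in both parts of Eq.~(\ref{Rk}). Consider ordered disjoint windows, and fix $z_1,\dots,z_k$. Equation~(\ref{chi}) gives $1-\theta_i\le C_z/\sqrt s$, uniformly in $E_i\ge\gamma$. Since $\rho\eps\simeq1/\sqrt s$, it follows that $\theta_i\theta_{i+1}\ge e^{-2\rho C_z'\eps}$.

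We can now integrate Eq.~(\ref{sandwich}) over the spectral measures. Each window carries the weight $mG_s(u_i,z_i)$. With $\Delta=u_{i+1}-u_i>\eps z_i$, consecutive windows are joined by the factor
\[
1+j(\Delta+C_z'\eps)\quad\text{in the lower bound},\qquad
1+j(\Delta-\eps z_i)\quad\text{in the upper bound}.
\]
The function $j$ is decreasing, and $j(\Delta)\le(2\rho\Delta)^{-\nu}$. Hence these shifts, and the removal of the interval $\Delta\le\eps z_i$, change $j$ in $L^1(0,1)$ by $O(\rho^{-\nu}\eps^{1-\nu})=o(J)$. They change $1+j$ by $o(1/q)$. Moreover, $G_s(\cdot,z)\to G(\cdot,z)$ boundedly and in $L^1(0,1)$, even with the restriction $u+\eps z<1$.

The integral over $u_1,\dots,u_k$ is multilinear in the weights and the joining factors. It is bounded by the product of the $L^1$ norms of the joining factors, the $L^1$ norm of any one weight, and the suprema of the other weights. We may therefore replace $G_s$ by $G$ and each joining factor by $1+j(\Delta)$, with a total error $o(m^kq^{1-k})=o(qb^k)$. Equation~(\ref{dom}) permits dominated convergence in $z_1,\dots,z_k$, which gives the formula for $\av{R^k}$.

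For the variance, repeat the argument with $k=2$ and with $j$ in place of $1+j$. The error is then $o(m^2J)$. Finally, $g$ is continuous, nonnegative, and positive on some interval. Since $j$ is decreasing, $\iint g(u)g(v)j(|u-v|)\,du\,dv\asymp J$.
\end{proof}

\subsection{Proof of Theorems \ref{T2} and \ref{T3}}
\emph{Moments for $s\ll\tau^2$.} The conditional moment $\av{W^n|\mu}$ is a sum, over partitions of $n$ objects, of products of the $\kappa_l$. Use the norms $(\av{|X|^r}/q)^{1/r}$ with integer $r$, for which H\"older's inequality remains valid. By Lemmas~\ref{L1} and \ref{L3} and Eq.~(\ref{sc1}), in each such norm
\[
R=O(b),\quad\kappa_1=O(b)=o(b^{1/2}),\quad\kappa_2-2R=O(b\eps^{1/2}),\quad
\kappa_l=O(b\eps^{l-2})=o(b^{l/2})\ \ (l\ge3).
\]
Only partitions into pairs survive, so
\begin{equation}\label{master}
\av{W^{2k}}=(2k-1)!!\,\av{(2R)^k}+o(qb^k),\qquad\av{W^{2k+1}}=o(qb^{k+1/2}).
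\end{equation}
In addition, $\av W=\av R+O(m\eps^{1/2})$ and $\av W^2=o(m)$. Together with Eqs.~(\ref{zeta}) and (\ref{Zk}), this proves Eqs.~(\ref{mean}) and (\ref{frac}).

\emph{Theorem \ref{T2}(i).} Here $q=1$ and $J\to0$. By Eqs.~(\ref{sc1}) and (\ref{Zk}), $R/\av R\to1$ in $L^2$, and this ratio is bounded in every $L^k$. Equation~(\ref{master}) then shows that the standardized moments of the work converge to those of $N$. This implies convergence in distribution.

\emph{Theorem \ref{T2}(ii).} By Eq.~(\ref{Rk}), the moments of $R/m$ converge to $M_k(\rho_0)\le k!\,C^k$. They therefore determine a unique law, that of $\Lambda$. By Eq.~(\ref{master}), the moments of $W/\sqrt m$ converge to those of $\sqrt{2\Lambda}\,N$. The $2k$th of these is at most $(k!)^2C^k$, so Carleman's criterion gives convergence in distribution.

\emph{Equation (\ref{kurt}).} By passing to subsequences, we may assume that $\rho$ is bounded or tends to infinity. If $\rho$ is bounded, Eqs.~(\ref{Rk}) and (\ref{master}) give $K_w\simeq3M_2/M_1^2$. Since $M_2/M_1^2-1\asymp J$ is bounded away from zero, Eq.~(\ref{kurt}) follows.

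If $\rho\to\infty$, then $b=m$. By the law of total cumulance \cite{brillinger}, the fourth cumulant of $W$ is
\[
3\Var\kappa_2+\av{\kappa_4}+4\operatorname{Cov}(\kappa_1,\kappa_3)
+6\operatorname{cum}(\kappa_1,\kappa_1,\kappa_2)+\operatorname{cum}(\kappa_1,\kappa_1,\kappa_1,\kappa_1),
\]
where the outer cumulants refer to the law of $\mu$. The last four terms are $O(m\eps^2)$, $O(m^2\eps)$, $O(m^3)$, and $O(m^4)$. Also, $\Var(\kappa_2-2R)=O(m^2\eps)$. All of these are $o(m^2J)$, by Eq.~(\ref{sc2}) and $m\le\eps$. The fourth cumulant is thus asymptotic to $12\Var R$. Dividing by $\sigma_w^4\simeq4\av R^2$ gives Eq.~(\ref{kurt}).

\emph{Theorem \ref{T2}(iii).} The law of the process $\mu(st)$ does not depend on $s$. Its paths are continuous, and $\mu(0)>0$ almost surely. Since $\tau/s\to0$, it follows that $\sup_{t\le\tau}|\mu(t)/\mu(0)-1|\to0$ in probability. Because $\Psi_u$ is decreasing, comparison with constant mobilities gives $\tau\mu(0)R\to\Sigma$ in probability. It also shows that $\tau^{1+p}Z_p$ is bounded in probability.

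By Lemma~\ref{L1}, the conditional cumulants of $W\sqrt{\tau\mu(0)/(2\Sigma)}$ then converge in probability to those of $N$. The conditional law thus converges to that of $N$ in probability, as one sees along almost surely convergent subsequences. Therefore $W\sqrt{\tau/(2\Sigma)}\to N/\sqrt{\mu(0)}$, with independent factors. Averaging over the gamma density of $\mu(0)$ gives Eq.~(\ref{student}).

If $s/\tau$ does not tend to zero, some subsequence falls under (ii) or (iii). Both limits are nondegenerate and non-Gaussian. In case (ii) this holds because $\Var\Lambda>0$, so that the kurtosis exceeds three. The convergence-of-types theorem then excludes a Gaussian limit under any centering and scaling. This completes the proof of Theorem~\ref{T2}.

\emph{Theorem \ref{T3}(iii).} Since $Z_p\le Z_0\le1/2$, Lemma~\ref{L1} gives $|\av{W^n|\mu}|\le CZ_0$. By Eq.~(\ref{dom}),
\[
\av{Z_0}\le\int_0^1\Phi(\gamma,\tau\ell)\,d\ell\le C\tau^{-\nu}.
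\]
For the lower bound, set $\hat\mu(t)=\tau\mu(st/\tau)$. This process obeys
\[
d\hat\mu=(4\nu-2\hat\mu/\tau)\,dt+\sqrt{8\hat\mu}\,d\hat B,
\]
and the protocol occupies the bounded interval $0\le t\le\tau^2/s$. The event $\hat\mu(0)\in[1,2]$ has probability of order $\tau^{-\nu}$. Given this event, $\hat\mu$ stays in $[1/2,3]$ with a probability bounded below, since there its drift is bounded and its noise is nondegenerate.

The clock $u\mapsto A(0,u)$ then has slope between $1/2$ and $3$. Such clocks form a compact set in the uniform norm. The conditional moments of $W$ are continuous on this set, by stability of the Langevin equation in clock time and the uniform moment bounds. For each such clock, the law of the trajectory has full support among continuous paths. Since $f\not\equiv0$, the functional (\ref{W}) is not almost surely constant. Its conditional even moments are thus positive, and so is its conditional mean, by Theorem~\ref{T1}(i) and Jensen's inequality. Compactness makes these lower bounds uniform.

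For all other clocks the same quantities are nonnegative. Hence $\av W\asymp\av{W^2}\asymp\av{W^4}\asymp\tau^{-\nu}$ and $\av{W^3}=O(\tau^{-\nu})$. It follows that $\sigma_w^2\asymp\tau^{-\nu}$ and $K_w\asymp\tau^\nu$. \qed

\section{Conclusion}
A fluctuating mobility that is independent of the thermal noise and of the initial position never invalidates the Jarzynski equality. It preserves the Crooks theorem for all protocols exactly when it is reversible. Its effect on slow driving is much stronger. For a diffusing diffusivity that can reach zero, the work is asymptotically Gaussian only when the process outlasts the correlation time of the mobility. Otherwise the limit is a local-time mixture or a Student law, which is the Cauchy law for a squared Ornstein-Uhlenbeck mobility. The exponents are the same for all admissible traps, and the trap enters the limit laws only through $g$ and $\Sigma$.

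The slow-driving results are asymptotic, and we have not compared them quantitatively with simulations. For $s\gtrsim\tau^2$ we obtained the limit law and the orders of the mean, variance, and kurtosis, but not their prefactors. We have not treated inertia or the range $\nu\ge1$, in which the mobility stays positive.

\begin{thebibliography}{99}
\bibitem{sekimoto} K. Sekimoto, J. Phys. Soc. Jpn. \textbf{66}, 1234 (1997).
\bibitem{seifert} U. Seifert, Rep. Prog. Phys. \textbf{75}, 126001 (2012).
\bibitem{jarzynski} C. Jarzynski, Phys. Rev. Lett. \textbf{78}, 2690 (1997).
\bibitem{crooks} G. E. Crooks, J. Stat. Phys. \textbf{90}, 1481 (1998); Phys. Rev. E \textbf{60}, 2721 (1999).
\bibitem{chetrite} R. Chetrite and K. Gaw\c{e}dzki, Commun. Math. Phys. \textbf{282}, 469 (2008).
\bibitem{speck} T. Speck and U. Seifert, Phys. Rev. E \textbf{70}, 066112 (2004).
\bibitem{hoppenau} J. Hoppenau and A. Engel, \emph{On the work distribution in quasi-static processes}, arXiv:1303.7069.
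\bibitem{sivak} D. A. Sivak and G. E. Crooks, Phys. Rev. Lett. \textbf{108}, 190602 (2012).
\bibitem{xu} R. Xu, Y. Qiao, and H. T. Quan, \emph{Scaling behaviors of work cumulants in slow isothermal processes}, arXiv:2606.09552.
\bibitem{qiao} Y. Qiao, R. Xu, and H. T. Quan, \emph{A field-theoretic framework for work statistics and universal scaling in non-equilibrium phase transitions}, arXiv:2606.30503.
\bibitem{wang} B. Wang, S. M. Anthony, S. C. Bae, and S. Granick, Proc. Natl. Acad. Sci. USA \textbf{106}, 15160 (2009).
\bibitem{chubynsky} M. V. Chubynsky and G. W. Slater, Phys. Rev. Lett. \textbf{113}, 098302 (2014).
\bibitem{chechkin} A. V. Chechkin, F. Seno, R. Metzler, and I. M. Sokolov, Phys. Rev. X \textbf{7}, 021002 (2017).
\bibitem{grebenkov} Y. Lanoisel\'ee and D. S. Grebenkov, J. Phys. A \textbf{51}, 145602 (2018).
\bibitem{uneyama} T. Uneyama, T. Miyaguchi, and T. Akimoto, Phys. Rev. E \textbf{99}, 032127 (2019).
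\bibitem{lanoiselee} Y. Lanoisel\'ee, A. Stanislavsky, D. Calebiro, and A. Weron, \emph{Temperature and friction fluctuations inside a harmonic potential}, arXiv:2207.14068.
\bibitem{engine} I. Iyyappan \emph{et al.}, \emph{Brownian yet non-Gaussian heat engine}, arXiv:2307.11985.
\bibitem{source} A. Saravanan and I. Iyyappan, \emph{Fluctuation theorems for a non-Gaussian system}, arXiv:2602.20579.
\bibitem{darling} D. A. Darling and M. Kac, Trans. Am. Math. Soc. \textbf{84}, 444 (1957).
\bibitem{pajor} Z. Pajor-Gyulai and M. Salins, \emph{On dynamical systems perturbed by a null-recurrent fast motion: The continuous coefficient case with independent driving noises}, arXiv:1410.4625.
\bibitem{shiga} T. Shiga and S. Watanabe, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{27}, 37 (1973).
\bibitem{brillinger} D. R. Brillinger, Ann. Inst. Stat. Math. \textbf{21}, 215 (1969).
\end{thebibliography}
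\end{document}
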